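\documentclass[12pt]{article}
\title{Strong topological fields have finite weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\crk}{\operatorname{c-rk}}
\newcommand{\srk}{\operatorname{s-rk}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Kk}{\mathbb{K}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
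\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\maketitle

\begin{abstract}
  Let $K$ be a field, possibly with extra structure, whose theory is
  strong.  We show that every definable ring topology on $K$ has
  finite weight in the sense of Johnson, and therefore has a definable
  V-topological coarsening.  In a monster model, the same holds for the
  topology induced by any type-definable proper subring with full
  fraction field; such a topology is automatically definable.  Neither
  NIP nor a finite rank is assumed.

  The same argument proves Johnson's conjecture that a topology of
  finite weight on a perfect field of positive characteristic is
  generated by independent V-topologies.  Together, these results
  determine the form of every definable ring topology on a strong
  field of positive characteristic.
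\end{abstract}

\section{Introduction}

Johnson's classification of dp-finite fields \cite{J5,J6} finds a
valuation in two steps.  First one constructs a field topology out of
infinitesimals.  Then one shows that this topology has \emph{finite
  weight}, and that a definable topology of finite weight has a
definable V-topological coarsening.  The bound on the weight is the
dp-rank of the field.

We show that the second step does not need a rank.  It works in every
\emph{strong} theory, that is, in every theory with no inp-pattern of
infinite depth \cite{Adler,Chernikov}.  This class contains the strongly
dependent theories, the supersimple theories, and the theories of finite
burden.  Throughout, a strong field may carry extra structure.

\begin{theorem}\label{main:thm}
  Let $\tau$ be a definable ring topology on a strong field $K$.
  \begin{enumerate}
  \item $\tau$ is a $W_n$-topology for some $n$.  In particular, it is
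    a locally bounded field topology.
  \item $\tau$ has at least one and only finitely many V-topological
    coarsenings, and all of them are definable.
  \item If $K$ has positive characteristic, then $\tau$ is generated by
    finitely many independent definable V-topologies.
  \end{enumerate}
\end{theorem}

A set of infinitesimals is at first only type-definable.  This is
already enough.

\begin{theorem}\label{typedef:thm}
  Let $\Kk$ be a monster model of a strong theory of fields.  Let $J
  \ne \Kk$ be a type-definable additive subgroup such that $J \cdot J
  \subseteq J$ and every element of $\Kk$ is a quotient of two elements
  of $J$.  Then the sets $cJ$, for $c \in \Kk^\times$, are a
  neighborhood basis of 0 for a \emph{definable} topology of finite
  weight.  In particular, $\Kk$ has a definable V-topology.
\end{theorem}

The finiteness of the weight in Theorem~\ref{typedef:thm} fails if
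``strong'' is replaced by ``NIP'' (Example~\ref{codf:ex}).

Part (3) of Theorem~\ref{main:thm} comes from the following algebraic
statement, which is the second of the three conjectures in \S 6.1 of
\cite{J5}.

\begin{theorem}\label{perfect:thm}
  Every $W_n$-topology on a perfect field of positive characteristic is
  generated by at most $n$ independent V-topologies.
\end{theorem}

The closest earlier work is Johnson's paper \cite{Jtrans}.  It shows
that definable ring topologies on NIP fields are locally bounded field
topologies, and that they have weight at most $n$ when the field has
dp-rank $n$.  As reported there, Yang Yang proved in his master's thesis
that definable field topologies on dp-finite fields of positive
characteristic are V-topologies.  We know the thesis only through this
report, and its methods may overlap with Theorem~\ref{perfect:thm}.

Recent results suggest that strong theories are a natural setting for
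these questions.  Johnson and Ye \cite{JY} proved that infinite strongly
stable fields are algebraically closed.  Without strongness, infinite
stable fields of positive characteristic are separably closed
\cite{CFTY}.  But in characteristic 0 there is a stable field that is
not algebraically closed \cite{CFTTWY}, conditionally on the announced
proof of the geometric Lang conjecture.

We do not generalize the first of Johnson's two steps.  Our theorems
start from a topology or a ring of infinitesimals and do not construct
one, so they fall short of a classification of strong fields.  We return
to this in \S\ref{limits:sec}.

The difficulty in Theorem~\ref{main:thm} is that a ring of infinite
weight gives, on the face of it, only an inp-pattern of each finite
depth, with formulas that depend on the depth.  A strong theory allows
this.  In \S\ref{stair:sec} we define more rigid configurations, called
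\emph{staircases}, for which the formula in the $i$th row depends only
on $i$.  Strongness bounds their length.  In \S\ref{val:sec} we show
that a domain with bounded staircases is nearly dense in a finite
intersection of valuation rings.  In \S\ref{weight:sec} we use this to
bound the weight, by passing to completions.  The three theorems are
deduced in \S\ref{strong:sec}.

\subsection{Review of weight and strong theories}

Ring topologies on fields are Hausdorff and non-discrete.  We use the
notions of bounded set, local sentence, and local equivalence from
Prestel and Ziegler \cite{PZ}.  Finite sets are bounded, and so are
unions, sums, and products of two bounded sets.  If $U$ is a bounded
neighborhood of 0, then the sets $cU$ with $c \ne 0$ are a neighborhood
basis of 0, and the bounded sets are exactly their subsets (\cite{PZ},
Lemma~2.1).  A domain $R$ with $R \ne K = \Frac(R)$ induces a ring
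topology $\tau_R$ on $K$ in which $R$ is a bounded neighborhood of 0.  A
definable ring topology extends by the same formulas to any elementary
extension, and the two topological fields are locally equivalent.

The \emph{cube rank} $\crk_R(E)$ of an $R$-module $E$ is the supremum of
the sizes of finite families in $E$ with no member in the submodule
generated by the others.  It does not increase on passing to
subquotients, and it is subadditive in short exact sequences (\cite{J5},
\S 2.1).  The \emph{weight} of a domain $R$ is $\wt(R) = \crk_R(R)$.
(Weight is called ``breadth'' in \cite{Jtrans}.)

A set $U \subseteq K$ is a \emph{$W_n$-set} if for all $x_0, \ldots, x_n
\in K$ we have $x_i \in \sum_{j \ne i} x_j U$ for some $i$.  A ring
topology is a \emph{$W_n$-topology} if some bounded neighborhood of 0 is
a $W_n$-set.  Its \emph{weight} is the least such $n$.  If $\wt(R) \le
n$, then $\tau_R$ is a $W_n$-topology.

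\begin{fact}[Johnson \cite{J5}]\label{johnson:fact}
  ~
  \begin{enumerate}
  \item \label{f-v} A $W_n$-topology is a field topology with between 1
    and $n$ V-topological coarsenings.  If it is definable, then so are
    these coarsenings (\S 3.2, \S 4.3).
  \item \label{f-drop} A strict coarsening of a ring topology of finite
    weight has strictly smaller weight (\S 7.1).
  \item \label{f-local} For each $m$, the property of being generated by
    $m$ independent V-topologies is expressed by a local sentence
    (\S 7.2).  Being a $W_n$-topology is also a local property (\S 3.2).
  \end{enumerate}
\end{fact}

An \emph{inp-pattern of depth $\omega$} consists of formulas
$\phi_i(x;y_i)$, integers $k_i$, and parameters $a_{i,j}$, for $i, j <
\omega$, such that
\begin{itemize}
\item each row $\{\phi_i(x;a_{i,j}) : j < \omega\}$ is
  $k_i$-inconsistent, and
\item each path $\{\phi_i(x;a_{i,\eta(i)}) : i < \omega\}$, for $\eta :
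  \omega \to \omega$, is consistent.
\end{itemize}
Here $x$ is a finite tuple.  A theory is \emph{strong} if it has no such
pattern.  Strongness is preserved by interpretations.  Strong fields are
perfect \cite{CKS}.

Non-trivial valuations that induce different topologies are independent,
and finitely many pairwise independent valuations satisfy the
approximation theorem (\cite{EP}, \S\S 2.3--2.4).

\section{Staircases}\label{stair:sec}

\subsection{Staircase rank}

\begin{definition}\label{stair:def}
  Let $R$ be a domain.  A \emph{staircase of length $n$} in $R$ is a
  sequence of pairs $(g_1,h_1), \ldots, (g_n,h_n)$ from $R$ such that
  \begin{description}
  \item[(S1)] $g_j \in h_i R$ whenever $i < j$, and
  \item[(S2)] for each $i$, the element $g_i$ is not in the ideal
    \[ I_i := g_1 R + \cdots + g_{i-1} R + h_i R. \]
  \end{description}
  The \emph{staircase rank} $\srk(R)$ is the supremum of the lengths of
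  staircases in $R$.
\end{definition}

The ideal $I_i$ contains $g_j$ for every $j \ne i$, so $\srk(R) \le
\wt(R)$.  What matters is that $I_i$ has only $i$ generators, however
long the staircase is.  If $R$ is not a field then $\srk(R) \ge 1$,
since $(1,t)$ is a staircase for any non-unit $t$.

\begin{lemma}\label{loc:lem}
  If $0 \ne c \in R$, then $\srk(R[1/c]) \le \srk(R)$.
\end{lemma}
\begin{proof}
  Take a staircase in $R[1/c]$.  Multiplying its entries by powers of
  $c$ preserves (S1) and (S2).  In this way we first arrange that each
  $h_i$ is in $R$, and then that each $g_j$ is in $R$ and in $h_i R$ for
  all $i < j$.  Condition (S2) for $R[1/c]$ implies (S2) for $R$.
\end{proof}

\begin{definition}
  A domain $R$ has \emph{bounded localizations} if it is not a field and
  $R[1/c]$ is $\tau_R$-bounded for every non-zero $c \in R$.
\end{definition}

\subsection{Rings of bounded elements}

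Let $\Kk$ be a monster model of a theory of fields.  Let $\tau$ be a
ring topology on $\Kk$ with a definable bounded neighborhood $U$ of 0.
Take a small $M \preceq \Kk$ over which $U$ is defined.  Following
\S 4.3 of \cite{J5}, let
\[ R_M = \bigcup_{c \in M^\times} cU. \]

\begin{lemma}\label{rm:lem}
  This union is directed, and $R_M$ is a subring containing $M$.
  Moreover, $\Frac(R_M) = \Kk$, the ring $R_M$ induces $\tau$, and $R_M$
  has bounded localizations.
\end{lemma}
\begin{proof}
  As $M \preceq \Kk$, each $M$-definable bounded set lies in $cU$ for
  some $c \in M^\times$.  This gives the first assertion.  By
  saturation, any small family of sets $cU$ lies in a single set $c'U$.
  So $R_M$ is bounded, and so is $R_M[1/c] = \bigcup_k c^{-k} R_M$ for
  non-zero $c \in R_M$.  In particular $R_M \ne \Kk$.  For $x \in
  \Kk^\times$, the neighborhood $R_M \cap x^{-1}R_M$ has a non-zero
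  element, so $x \in \Frac(R_M)$.  Being a bounded neighborhood of 0,
  the ring $R_M$ induces $\tau$.
\end{proof}

The next argument is in the spirit of the chain conditions for subgroups
in \cite{CKS}.

\begin{proposition}\label{strong-srk:prop}
  If $\Kk$ is strong, then $\srk(R_M) < \infty$.
\end{proposition}
\begin{proof}
  For $i \ge 1$, let $\phi_i(x;y_0,\ldots,y_i)$ be the formula
  \[ x \in y_0 + y_1 U + \cdots + y_i U. \]
  Suppose that $(g_1,h_1), \ldots, (g_n,h_n)$ is a staircase in $R_M$.
  Choose distinct $\lambda_1, \ldots, \lambda_n \in M$.  For $\eta :
  \{1,\ldots,n\} \to \{1,\ldots,n\}$, let $x_\eta = \sum_j
  \lambda_{\eta(j)} g_j$.  By (S1), we have $x_\eta - \lambda_{\eta(i)}
  g_i \in I_i$ for all $\eta$ and $i$.  These memberships involve only
  finitely many coefficients from $R_M$.  So for some $c \in M^\times$,
  \[ x_\eta \in \lambda_{\eta(i)} g_i + D_i \text{ for all } \eta, i,
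     \qquad \text{where } D_i = c g_1 U + \cdots + c g_{i-1} U + c h_i U. \]
  The set $D_i$ lies in $I_i$, which is an $M$-vector space not
  containing $g_i$.  Therefore the $n$ sets $\lambda_k g_i + D_i$ are
  pairwise disjoint.  Each is defined by an instance of $\phi_i$.

  We have found an $n \times n$ array for $\phi_1, \ldots, \phi_n$ with
  2-inconsistent rows and consistent paths.  The formula $\phi_i$ does
  not depend on $n$.  If $n$ could be arbitrarily large, compactness
  would give an inp-pattern of depth $\omega$.
\end{proof}

\section{Valuations}\label{val:sec}

In this section we assume the following.

\begin{assumption}\label{basic:ass}
  $R$ is a domain containing an infinite field $k$, with $R \ne K =
  \Frac(R)$ and $\srk(R) \le N < \infty$.
\end{assumption}

A \emph{valuation over $R$} is a non-trivial valuation $v : K^\times \to
\Gamma_v$ that is non-negative on $R$.  There is at least one, because
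$R$ is not a field.  Any such $v$ is trivial on $k$.  As $K = \Frac(R)$,
the values of non-zero elements of $R$ are cofinal in $\Gamma_v$.

\subsection{Density}

\begin{lemma}\label{dense:lem}
  Let $v$ be a valuation over $R$.  There is $\gamma \in \Gamma_v$ such
  that every $x \in K$ with $v(x) > \gamma$ is in the closure of $R$ for
  the $v$-topology.
\end{lemma}
\begin{proof}
  For $\gamma \in \Gamma_v$, let $\fa_\gamma$ be the ideal $\{r \in R :
  v(r) > \gamma\}$.  Say that a staircase \emph{survives at $\gamma$} if
  $g_i \notin I_i + \fa_\gamma$ for all $i$.  The empty staircase
  survives at every $\gamma$.  As $\srk(R)$ is finite, we can choose
  $\gamma$ and a staircase $(g_1,h_1), \ldots, (g_n,h_n)$ surviving at
  $\gamma$ with $n$ as large as possible.

  Suppose that $v(x) > \gamma$ and that $x$ is not in the closure of
  $R$.  Take $\beta \ge \gamma$ such that $v(x - r) \le \beta$ for all $r
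  \in R$.  Write $x = a/b$ with $a, b \in R$, and let $\delta = v(b) +
  \beta$.  We show that
  \[ (a,b),\ (bg_1,bh_1),\ \ldots,\ (bg_n,bh_n) \]
  is a staircase surviving at $\delta$, contrary to the choice of $n$.

  Condition (S1) is clear.  If $a = br + z$ with $r \in R$ and $z \in
  \fa_\delta$, then $v(x - r) = v(z/b) > \beta$, which is impossible.  So
  $a \notin bR + \fa_\delta$.  Next suppose that
  \[ b g_i = ar + bs + z, \qquad r \in R,\ s \in I_i,\ z \in \fa_\delta. \]
  Then $g_i - s = xr + z/b$.  The left side is in $R$, and the right
  side has value greater than $\gamma$.  So $g_i \in I_i + \fa_\gamma$,
  which is again impossible.
\end{proof}

\begin{lemma}\label{sep:lem}
  Let $v$ and $w$ be independent valuations over $R$.  There is $\beta
  \in \Gamma_w$ such that for every $\gamma \in \Gamma_v$, some $r \in R$
  satisfies $v(r) > \gamma$ and $w(r) \le \beta$.
\end{lemma}
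\begin{proof}
  Suppose not.  Let $x = a/b$, with $a, b \in R$, be in the closure of
  $R$ for the $v$-topology.  Because $\beta = w(b)$ does not work, there
  is $\gamma$ such that
  \[ v(y) > \gamma \implies w(y) > w(b) \qquad \text{for all } y \in R. \]
  Choose $r \in R$ with $v(x - r) > \gamma$, and take $y = a - br =
  b(x-r)$.  We get $w(x - r) > 0$, and so $w(x) \ge 0$.  By
  Lemma~\ref{dense:lem}, $w$ is non-negative on a $v$-neighborhood of 0.
  This contradicts the approximation theorem.
\end{proof}

\subsection{Finitely many valuation topologies}

\begin{lemma}\label{idem:lem}
  Let $v_1, \ldots, v_m$ be pairwise independent valuations over $R$.
  Then $m \le N$.  Moreover, there are $\beta_i \in \Gamma_{v_i}$ such
  that for every $\delta \in K^\times$ there are $e_1, \ldots, e_m \in R$
  with
  \[ v_i(e_i) \le \beta_i \quad \text{and} \quad v_j(e_i) \ge v_j(\delta)
     \text{ for } j \ne i. \]
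\end{lemma}
\begin{proof}
  By Lemma~\ref{sep:lem}, we can choose $\alpha_j \in \Gamma_{v_j}$ that
  works as $\beta$ for each of the pairs $(v,w) = (v_i,v_j)$ with $i \ne
  j$.  Let $\beta_i = (m-1)\alpha_i$.  Given $\delta$, consider the
  $k$-vector space
  \[ P_i = \{r \in R : v_i(r) > \max(\beta_i, v_i(\delta))\}. \]
  For $j \ne i$, the subspace $\{r \in P_i : v_j(r) > \alpha_j\}$ is
  proper.  As $k$ is infinite, some $a_i \in P_i$ lies in none of these
  subspaces.  The elements $e_i = \prod_{j \ne i} a_j$ have the required
  values.

  Finally, $e_j \in a_i R$ for all $j \ne i$, while $e_i \notin a_i R$
  because $v_i(e_i) \le \beta_i < v_i(a_i)$.  So $(e_1,a_1), \ldots,
  (e_m,a_m)$ is a staircase, and $m \le N$.
\end{proof}

\begin{proposition}\label{multi:prop}
  There are pairwise independent non-trivial valuation rings $\Oo_1,
  \ldots, \Oo_m$ of $K$ containing $R$, with $1 \le m \le N$, and there
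  is a non-zero $c \in R$, such that $\Oo = \bigcap_i \Oo_i$ satisfies:
  \begin{enumerate}
  \item every element of $c\Oo$ is integral over $R$;
  \item $c\Oo \subseteq R + \delta\Oo$ for every $\delta \in K^\times$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  By Lemma~\ref{idem:lem}, there is a maximal family $v_1, \ldots, v_m$
  of pairwise independent valuations over $R$, and $1 \le m \le N$.  Let
  $\Oo_i$ be the valuation ring of $v_i$.  Take $\gamma_i \in
  \Gamma_{v_i}$ from Lemma~\ref{dense:lem} and $\beta_i$ from
  Lemma~\ref{idem:lem}; note that $\beta_i \ge 0$.  By taking a product
  of $m$ suitable elements, we find a non-zero $c \in R$ with $v_i(c) >
  \gamma_i + \beta_i$ for all $i$.  Let $x \in c\Oo$.

  Let $w$ be a valuation over $R$.  By maximality, $w$ induces the same
  topology as some $v_i$.  The valuation ring of $w$ is closed in this
  topology and contains $R$.  As $v_i(x) > \gamma_i$, it contains $x$.
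  Thus $x$ is in every valuation ring of $K$ containing $R$, which
  proves (1).

  Given $\delta$, take $e_1, \ldots, e_m$ as in Lemma~\ref{idem:lem}.  We
  have $v_i(x/e_i) > \gamma_i$, so there is $r_i \in R$ with $v_i(x/e_i -
  r_i) \ge v_i(\delta)$.  Let $r = \sum_i e_i r_i$.  For each $i$,
  \[ x - r = e_i(x/e_i - r_i) - \sum_{j \ne i} e_j r_j \in \delta\Oo_i. \]
  This proves (2).
\end{proof}

\section{From staircase rank to weight}\label{weight:sec}

The goal of this section is the following theorem.

\begin{theorem}\label{alg:thm}
  Let $R$ be a domain with fraction field $K$.  Suppose that $R$
  contains an infinite field, has bounded localizations, and satisfies
  $\srk(R) \le N < \infty$.  Then there is a non-zero $c \in R$ such that
  \begin{enumerate}
  \item $R[1/c]$ has weight at most $N$, and
  \item if $K$ is perfect of positive characteristic, then $R[1/c]$ is
    an intersection of at most $N$ pairwise independent non-trivial
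    valuation rings.
  \end{enumerate}
  In particular, $\tau_R$ is a $W_N$-topology.  In case (2), it is
  generated by at most $N$ independent V-topologies.
\end{theorem}

Take $c$ and $\Oo_1, \ldots, \Oo_m$ from Proposition~\ref{multi:prop}.
We have $R \subseteq R[1/c] \subseteq dR$ for some $d \in K^\times$, so
$R[1/c]$ induces $\tau_R$.  It has bounded localizations, since a
localization of $R[1/c]$ at one element is a localization of $R$ at one
element.  Its staircase rank is at most $N$, by Lemma~\ref{loc:lem}.
Also $\Oo_i[1/c] \subseteq d\Oo_i$, so $\Oo_i[1/c]$ is a non-trivial
valuation ring inducing the same topology as $\Oo_i$.  Finally,
\[ \bigcap_i \Oo_i[1/c] = \Oo[1/c] = \bigcup_k c^{-k} \cdot c\Oo. \]
Replacing $R$ by $R[1/c]$ and $\Oo_i$ by $\Oo_i[1/c]$, we may therefore
work under the following assumption until the end of the section.

\begin{assumption}\label{prep:ass}
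  $R$ has bounded localizations, and $\srk(R) \le N$.  The non-trivial
  valuation rings $\Oo_1, \ldots, \Oo_m \supseteq R$ of $K$ are pairwise
  independent, with $1 \le m \le N$.  Their intersection $\Oo$ is
  integral over $R$, and
  \begin{equation}
    \Oo = R + \delta\Oo \quad \text{for every non-zero } \delta \in R.
    \label{dense:eq}
  \end{equation}
\end{assumption}

We must show that $\wt(R) \le N$, and that $R = \Oo$ in case (2).  Let
$\mm$ be the intersection of the maximal ideals of the $\Oo_i$.  Fix a
non-zero $t \in R \cap \mm$.

\subsection{Nilpotence}

An element of $R$ that is small for the valuations need not be small for
$\tau_R$.  Its $N$th power, however, is.

\begin{lemma}\label{nil:lem}
  For every non-zero $\eps \in R$ there is a non-zero $\delta \in R$ such
  that $y^N \in \eps R$ for all $y \in R \cap \delta\Oo$.
\end{lemma}
\begin{proof}
  Let $d_0 = 1$.  Because $R$ has bounded localizations, we can
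  recursively choose non-zero $d_1, \ldots, d_{N+1} \in R$ with
  \[ d_{i+1} \in d_i R \quad \text{and} \quad d_{i+1} R[1/d_i] \subseteq
     \eps R. \]
  Let $\delta = t d_N$.  Suppose that $y \in R \cap \delta\Oo$ and $y^N
  \notin \eps R$.  We show that the $N+1$ pairs
  \[ (g_i,h_i) = (d_i y^{N-i},\, d_{i+1}), \qquad 0 \le i \le N, \]
  form a staircase, which is a contradiction.

  Condition (S1) is clear.  For $j < i$ we have $g_j \in y^{N-i+1}R$.  So
  if (S2) fails at $i$, there are $r, s \in R$ with
  \[ d_i y^{N-i} = y^{N-i+1} r + d_{i+1} s. \]
  Let $u = 1 - yr/d_i \in R[1/d_i]$, so that $d_i u y^{N-i} = d_{i+1}s$.
  We have $y/d_i \in t\Oo \subseteq \mm$, so $u$ is a unit of $\Oo$.
  Then $u^{-1}$ is integral over $R[1/d_i]$.  As $u \in R[1/d_i]$, this
  forces $u^{-1} \in R[1/d_i]$.  Therefore
  \[ y^{N-i} \in d_{i+1}R[1/d_i] \subseteq \eps R, \]
  and so $y^N \in \eps R$, contrary to assumption.
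\end{proof}

\begin{proposition}\label{frob:prop}
  Suppose that $K$ has characteristic $p > 0$, and let $q \ge N$ be a
  power of $p$.  Then $x^q \in R$ for every $x \in \Oo$.  If $K$ is
  perfect, then $R = \Oo$.
\end{proposition}
\begin{proof}
  Write $x = a/b$ with $a, b \in R$.  Take $\delta$ from
  Lemma~\ref{nil:lem} for $\eps = b^q$.  By (\ref{dense:eq}), there is $r
  \in R$ with $x - r \in \delta\Oo$.  Then $y = a - br = b(x-r)$ is in $R
  \cap \delta\Oo$, so $y^q \in b^q R$.  It follows that
  \[ x^q = r^q + (y/b)^q \in R. \]
  If $K$ is perfect, then every element of $\Oo$ is the $q$th power of an
  element of $\Oo$.
\end{proof}

This proves part (2) of Theorem~\ref{alg:thm}.

\subsection{Completions}

Fix a non-zero $\eps \in R$.  We will bound the cube rank of $R/\eps R$
by completing $R$ along a rapidly decreasing sequence of principal
ideals.  Let $\eps_1 = t\eps$.  Using Lemma~\ref{nil:lem}, choose
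non-zero $\eps_2, \eps_3, \ldots \in R$ such that
\begin{equation}
  \eps_{k+1} \in \eps_k^2 R, \qquad \text{and} \qquad
  y^N \in \eps_k R \text{ for all } y \in R \cap \eps_{k+1}\Oo.
  \label{eps:eq}
\end{equation}

Let $S$ be one of the domains $R$, $\Oo$, $\Oo_i$, and let $\widehat{S} =
\varprojlim_k S/\eps_k S$.  For $j \ge k$ and $x \in S$, if $\eps_k x \in
\eps_{j+1}S$ then $x \in \eps_j S$.  It follows that $\eps_k$ is not a
zero divisor in $\widehat{S}$, and that $\eps_k\widehat{S}$ is the kernel
of $\widehat{S} \to S/\eps_k S$.  Inverting all the $\eps_k$ gives the
ring $\bigcup_k \eps_k^{-1}\widehat{S}$.  This is a complete Hausdorff
topological ring, with the sets $\eps_k\widehat{S}$ as a neighborhood
basis of 0.  We call it $A$, $B$, or $B_i$ when $S$ is $R$, $\Oo$, or
$\Oo_i$, respectively.

\begin{lemma}\label{ab:lem}
  ~
  \begin{enumerate}
  \item Each $B_i$ is a field with valuation ring $\widehat{\Oo}_i$.
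    Moreover, $\widehat{\Oo} = \prod_i \widehat{\Oo}_i$ and $B = \prod_i
    B_i$.
  \item The natural map $\pi : A \to B$ is surjective, and
    $\pi(\widehat{R}) = \widehat{\Oo}$.
  \item Every element of $\ker \pi$ is nilpotent.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) Each $\eps_k$ is in the maximal ideal of $\Oo_i$, so $\eps_k \notin
  \eps_{k+1}\Oo_i$.  Let $\pp = \bigcap_k \eps_k\Oo_i$.  If $x, y \in
  \Oo_i \setminus \eps_k\Oo_i$, then $xy \notin \eps_k^2\Oo_i$, and so $xy
  \notin \eps_{k+1}\Oo_i$.  Hence $\pp$ is prime.  In the valuation ring
  $\Oo_i/\pp$, the $\eps_k$ are non-zero and have cofinal values.  So
  $B_i$ is the completion of the valued field $\Frac(\Oo_i/\pp)$, and
  $\widehat{\Oo}_i$ is its valuation ring.  The product decompositions
  hold because $\Oo/\eps_k\Oo \cong \prod_i \Oo_i/\eps_k\Oo_i$, by the
  approximation theorem.

  (2) By (\ref{dense:eq}), we have $\Oo = R + \eps_1\Oo$ and $\eps_k\Oo =
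  \eps_k R + \eps_{k+1}\Oo$.  By successive approximation, each element of
  $\widehat{\Oo}$ is the sum of a series $r_0 + \sum_{k \ge 1} \eps_k r_k$
  with all $r_k \in R$.  The series also converges in $\widehat{R}$.  So
  $\pi(\widehat{R}) = \widehat{\Oo}$, and hence $\pi(A) = B$.

  (3) The $\eps_k$ are units of $A$, so it suffices to consider $x \in
  \widehat{R} \cap \ker\pi$.  Given $k$, take $y \in R$ congruent to $x$
  modulo $\eps_{k+1}\widehat{R}$.  Then $y \in \eps_{k+1}\Oo$, so $y^N \in
  \eps_k R$ by (\ref{eps:eq}).  Thus $x^N \in \eps_k\widehat{R}$ for every
  $k$, and $x^N = 0$.
\end{proof}

\begin{lemma}\label{chain:lem}
  If $C_0 \subsetneq C_1 \subsetneq \cdots \subsetneq C_n$ are closed
  ideals of $A$, then $n \le N$.
\end{lemma}
\begin{proof}
  We choose $g_1, \ldots, g_n$ and $1 = k_0 < k_1 < \cdots < k_n$
  recursively.  Take $g_i \in C_i \setminus C_{i-1}$.  Multiplying by a
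  unit of $A$, we may assume that $g_i \in \eps_{k_{i-1}}\widehat{R}$.  As
  $C_{i-1}$ is closed, we can take $k_i > k_{i-1}$ with
  \begin{equation}
    g_i \notin C_{i-1} + \eps_{k_i}\widehat{R}. \label{closed:eq}
  \end{equation}
  Choose $g_i' \in R$ congruent to $g_i$ modulo $\eps_{k_n}\widehat{R}$,
  and let $h_i = \eps_{k_i}$.

  For $j > i$ we have $g_j \in \eps_{k_i}\widehat{R}$, and so $g_j' \in h_i
  R$.  If $g_i' \in \sum_{j<i} g_j' R + h_i R$, then $g_i \in \sum_{j<i}
  g_j\widehat{R} + \eps_{k_i}\widehat{R}$, contrary to (\ref{closed:eq}).
  So the pairs $(g_i',h_i)$ form a staircase in $R$.
\end{proof}

The end of the next proof is the classical argument that lines are closed
in Hausdorff vector spaces over a complete valued field
(cf.\ \cite{Nachbin}).

\begin{lemma}\label{simple:lem}
  Let $C \subsetneq C'$ be closed ideals of $A$, with no closed ideal
  strictly between them.  Then $C'/C \cong B_i$ as an $A$-module, for
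  some $i$.
\end{lemma}
\begin{proof}
  Let $E = C'/C$, with the quotient topology.  This is a Hausdorff
  topological $A$-module whose only closed submodules are $0$ and $E$.
  Let $E_k$ be the image of $C' \cap \eps_k\widehat{R}$.  The $E_k$ are
  $\widehat{R}$-submodules, and they form a neighborhood basis of 0.

  For $a \in A$, the kernel of $a$ on $E$ is a closed submodule.  So $a$
  acts either as zero or injectively, and the annihilator of $E$ is a
  prime ideal.  By Lemma~\ref{ab:lem}, the prime ideals of $A$ are the
  kernels of the surjections $A \to B_i$.  Thus $E$ is a vector space
  over some $B_i$.  As $\widehat{R}$ maps onto $\widehat{\Oo}_i$, each
  $E_k$ is an $\widehat{\Oo}_i$-submodule.

  Fix a non-zero $e \in E$.  We claim that $b \mapsto be$ is a
  homeomorphism from $B_i$ onto $B_i e$.  For each $k$ there is $l$ with
  $\eps_l e \in E_k$, and then $\eps_l\widehat{\Oo}_i e \subseteq E_k$.  So
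  the map is continuous.  Now fix $k$ with $e \notin E_k$.  The set $\{b
  \in B_i : be \in E_k\}$ is an $\widehat{\Oo}_i$-submodule of $B_i$ not
  containing 1, so it lies in the valuation ring $\widehat{\Oo}_i$.
  Therefore
  \[ be \in \eps_l E_k \implies b \in \eps_l\widehat{\Oo}_i \]
  for all $l$.  Each $\eps_l E_k$ is open, so the inverse is continuous.

  It follows that $B_i e$ is complete, and hence closed in $E$.  So $E =
  B_i e$.
\end{proof}

\begin{proposition}\label{crk:prop}
  $\crk_R(R/\eps R) \le N$.
\end{proposition}
\begin{proof}
  By Lemma~\ref{chain:lem}, there is a maximal chain of closed ideals $0
  = C_0 \subsetneq \cdots \subsetneq C_n = A$, and $n \le N$.  By
  Lemma~\ref{simple:lem}, each successive quotient is isomorphic to some
  $B_i$.  The $\widehat{R}$-submodules of $B_i$ are its
  $\widehat{\Oo}_i$-submodules, and these form a chain.  So
  $\crk_{\widehat{R}}(B_i) = 1$.  By subadditivity,
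  $\crk_{\widehat{R}}(A) \le N$.

  The module $R/\eps_1 R = \widehat{R}/\eps_1\widehat{R}$ is a subquotient
  of $A$, and has the same submodules over $R$ as over $\widehat{R}$.  So
  its cube rank over $R$ is at most $N$.  The same then holds for its
  quotient $R/\eps R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alg:thm}]
  It remains to show that $\wt(R) \le N$ under
  Assumption~\ref{prep:ass}.  Let $x_0, \ldots, x_N \in R$.  We must show
  that one of them is in the ideal generated by the others, and we may
  assume that they are all non-zero.  Apply Proposition~\ref{crk:prop} to
  $\eps = x_0 x_1 \cdots x_N$.  For some $i$,
  \[ x_i \in \eps R + \sum_{j \ne i} x_j R = \sum_{j \ne i} x_j R, \]
  where the equality holds because $N \ge 1$.
\end{proof}

\section{Strong fields}\label{strong:sec}

\subsection{Locally bounded topologies}

\begin{proposition}\label{locbdd:prop}
  Let $\Kk$ be a monster model of a strong theory of fields.  If a ring
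  topology on $\Kk$ has a definable bounded neighborhood of 0, then it
  has finite weight.
\end{proposition}
\begin{proof}
  By Lemma~\ref{rm:lem} and Proposition~\ref{strong-srk:prop}, the ring
  $R_M$ induces the topology and satisfies the hypotheses of
  Theorem~\ref{alg:thm}.
\end{proof}

The conjecture on perfect fields follows in the same way, with no
assumption on the theory.

\begin{proof}[Proof of Theorem~\ref{perfect:thm}]
  Let $\tau$ be a $W_n$-topology on a perfect field $K$ of positive
  characteristic.  Let $U$ be a bounded neighborhood of 0 that is a
  $W_n$-set.  By Fact~\ref{johnson:fact}(\ref{f-local}), we may replace
  the structure $(K,+,\cdot,U)$ by a monster model of its theory.  The
  ring $R_M$ contains $U$, so
  \[ \srk(R_M) \le \wt(R_M) \le n. \]
  Now apply Lemma~\ref{rm:lem} and part (2) of Theorem~\ref{alg:thm}.
\end{proof}

\subsection{Type-definable subrings}

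Let $\Kk$ and $J$ be as in Theorem~\ref{typedef:thm}.  Then $J$ is
infinite: otherwise it would be a subfield, and so equal to $\Kk$.

\begin{lemma}\label{absorb:lem}
  The sets $cJ$, for $c \in \Kk^\times$, are a neighborhood basis of 0
  for a ring topology $\tau_J$ in which $J$ is bounded.  If $X \subseteq
  \Kk$ is small, then $X \cup J \cup (X \cdot J) \subseteq cJ$ for some $c
  \in \Kk^\times$.
\end{lemma}
\begin{proof}
  Given finitely many fractions $a_i/b_i$ with $a_i, b_i \in J$, the
  product of the $b_i$ is a non-zero element of $J$ that multiplies each
  fraction into $J$.  By compactness, for small $X$ there is a non-zero
  $d \in J$ with $dX \subseteq J$.  Then $c = 1/d$ gives the second
  assertion.

  Applied to $X = \{c_1^{-1},c_2^{-1}\}$, this shows that $c_1 J \cap c_2
  J$ contains some $dJ$ with $d \ne 0$.  So the subgroups $cJ$ define a
  group topology invariant under scaling.  It is Hausdorff and
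  non-discrete because $0 \ne J \ne \Kk$.  As $cJ \cdot J \subseteq cJ$, it
  is a ring topology and $J$ is bounded.
\end{proof}

\begin{proposition}\label{defble:prop}
  Some definable set containing $J$ is $\tau_J$-bounded.
\end{proposition}
\begin{proof}
  Write $J = \bigcap \mathcal{U}$, where $\mathcal{U}$ is a filtered
  family of definable sets of size at most $\kappa$, for some small
  infinite $\kappa$.  By compactness, for each $U \in \mathcal{U}$ there
  is $U' \in \mathcal{U}$ with $U' + U' \subseteq U$ and $U' \cdot U'
  \subseteq U$.  As $J$ is infinite and type-definable, it has a subset
  $\Lambda$ of size $(2^\kappa)^+$.

  Suppose that no member of $\mathcal{U}$ is bounded.  We construct $U_i,
  V_i \in \mathcal{U}$, elements $c_i \in \Kk^\times$, and elements
  $g_{i,j} \in U_i$, for $i, j < \omega$, such that
  \begin{enumerate}
  \item[(a)] $c_i J$ contains $J$ and all sums $g_{0,j_0} + \cdots +
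    g_{i-1,j_{i-1}}$;
  \item[(b)] the sets $X_{i,j} = g_{i,j} + c_i V_i + V_i$, for $j <
    \omega$, are pairwise disjoint;
  \item[(c)] $U_{i+1} + U_{i+1} \subseteq U_i \cap V_i$.
  \end{enumerate}
  Let $U_0$ be arbitrary.  Suppose that $U_i$ and the earlier rows are
  given.  Lemma~\ref{absorb:lem} provides $c_i$ satisfying (a).  By the
  same lemma, the set
  \[ Z = \bigcup \{(\lambda - \lambda')^{-1} c_i J :
     \lambda, \lambda' \in \Lambda,\ \lambda \ne \lambda'\} \]
  is bounded.  Take $U' \in \mathcal{U}$ with $U' \cdot U' \subseteq U_i$.
  As $U'$ is unbounded, there is $z \in U' \setminus Z$.  Then $\Lambda z
  \subseteq U_i$.

  For distinct $\lambda, \lambda' \in \Lambda$, the elements $\lambda z$
  and $\lambda' z$ are in different cosets of $c_i J = c_i J + J$.  By
  compactness, there is $V \in \mathcal{U}$ with
  \[ (\lambda z + c_i V + V) \cap (\lambda' z + c_i V + V) = \emptyset. \]
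  Color the pair $\{\lambda,\lambda'\}$ by such a $V$.  By the
  Erd\H{o}s--Rado theorem, there are distinct $\lambda_0, \lambda_1, \ldots
  \in \Lambda$ all of whose pairs have one color $V_i$.  Then (b) holds
  with $g_{i,j} = \lambda_j z$.  Finally, choose $U_{i+1}$ satisfying (c).

  Let $\eta : \omega \to \omega$ and $n < \omega$, and let $x = \sum_{l \le
    n} g_{l,\eta(l)}$.  Fix $i \le n$.  By (a), the terms with $l < i$ add
  up to an element of $c_i J \subseteq c_i V_i$.  By (c), the terms with $l
  > i$ add up to an element of
  \[ U_{i+1} + U_{i+2} + \cdots + U_n \subseteq U_{i+1} + U_{i+1} \subseteq
     V_i. \]
  So $x \in X_{i,\eta(i)}$.  Thus every path through the array $(X_{i,j})$
  is consistent.  Each row is uniformly definable and 2-inconsistent, so
  we have an inp-pattern of depth $\omega$.  This contradicts strongness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{typedef:thm}]
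  Proposition~\ref{defble:prop} gives a definable bounded neighborhood $U$
  of 0 for $\tau_J$.  The sets $cU$ are then a definable neighborhood
  basis, so $\tau_J$ is definable.  It has finite weight by
  Proposition~\ref{locbdd:prop}, and a definable V-topological coarsening
  by Fact~\ref{johnson:fact}(\ref{f-v}).
\end{proof}

\subsection{Arbitrary definable topologies}

The neighborhoods used below are a variant of the ``special
neighborhoods'' in \S 3 of \cite{Jtrans}.

\begin{proof}[Proof of Theorem~\ref{main:thm}]
  For (1), we may assume that $K$ is a monster model, by
  Fact~\ref{johnson:fact}(\ref{f-local}).  Fix a definable family of basic
  neighborhoods of 0.  Call $J \subsetneq K$ \emph{special} if it is an
  additive subgroup, is closed under multiplication, and is an
  intersection of countably many basic neighborhoods.

  By saturation, a special set $J$ is a neighborhood of 0.  So $J \cap
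  x^{-1}J \ne 0$ for all $x \in K^\times$, and Theorem~\ref{typedef:thm}
  applies to $J$.  Thus $\tau_J$ has finite weight, and it is coarser than
  $\tau$.  Every neighborhood of 0 contains a special set.  Indeed, choose
  a basic $U_0 \ne K$ inside it, choose basic $U_{k+1}$ with $U_{k+1} -
  U_{k+1} \subseteq U_k$ and $U_{k+1} \cdot U_{k+1} \subseteq U_k$, and
  intersect.

  Suppose that $\tau \ne \tau_J$ for every special $J$.  Then there are
  special sets $J_0 \supseteq J_1 \supseteq \cdots$ such that $J_{k+1}$ is
  not a $\tau_{J_k}$-neighborhood of 0.  Their intersection $J$ is
  special, and
  \[ \tau_{J_0} \subsetneq \tau_{J_1} \subsetneq \tau_{J_2} \subsetneq
     \cdots \subseteq \tau_J. \]
  By Fact~\ref{johnson:fact}(\ref{f-drop}), the weights of the $\tau_{J_k}$
  strictly increase and stay below the finite weight of $\tau_J$.  This is
  absurd.  So $\tau = \tau_J$ for some special $J$, which proves (1).

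  Part (2) follows from (1) and Fact~\ref{johnson:fact}(\ref{f-v}).  Part
  (3) follows from (1), (2), and Theorem~\ref{perfect:thm}, because strong
  fields are perfect.
\end{proof}

The proof shows that a definable ring topology on a monster model has a
special neighborhood.  Combining this with Theorem~\ref{typedef:thm}, we
get:

\begin{corollary}\label{equiv:cor}
  For a monster model $\Kk$ of a strong theory of fields, the following
  are equivalent:
  \begin{enumerate}
  \item $\Kk$ has a definable V-topology.
  \item $\Kk$ has a definable ring topology.
  \item $\Kk$ is the fraction field of a type-definable proper subring,
    not necessarily unital.
  \end{enumerate}
\end{corollary}

The theorem also says that a strong domain has finite weight up to one
fixed multiplier.

\begin{corollary}
  Let $R$ be a strong domain that is not a field.  Then there are $n \ge
  1$ and a non-zero $d \in R$ such that for all $x_0, \ldots, x_n \in R$,
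  \[ d x_i \in \sum_{j \ne i} x_j R \quad \text{for some } i. \]
  The structure $(\Frac(R),R)$ defines a V-topology in which $R$ is
  bounded.  If $R$ has positive characteristic, then $\tau_R$ is generated
  by finitely many independent V-topologies.
\end{corollary}
\begin{proof}
  The structure $(\Frac(R),R)$ is interpretable in $R$, so it is strong.
  Apply Theorem~\ref{main:thm} to the definable topology $\tau_R$.  A
  bounded $W_n$-set lies in $d^{-1}R$ for some non-zero $d \in R$, which
  gives the first assertion.  The set $R$ is bounded in every ring
  topology coarser than $\tau_R$, so the other assertions follow from
  parts (2) and (3).
\end{proof}

\subsection{An example and a question}\label{limits:sec}

\begin{example}\label{codf:ex}
  Let $(\Kk,<,\partial)$ be a monster model of the theory of closed ordered
  differential fields \cite{Singer}.  This theory is NIP \cite{MR}, and for
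  each $n$ the tuples $(x,\partial x,\ldots,\partial^n x)$ are dense in
  $\Kk^{n+1}$.  For $n \le \omega$, let $J_n$ be the set of $x$ such that
  $\partial^k x$ is infinitesimal over $\mathbb{Q}$ for every finite $k \le
  n$.  By the Leibniz rule, $J_n$ is a type-definable non-unital subring.
  By density and saturation, its fraction field is $\Kk$.

  For finite $n$ and $c \ne 0$, density gives $x \in J_n$ with
  $\partial^{n+1}(cx) > 1$.  So $cJ_n \not\subseteq J_{n+1}$.  The
  $\tau_{J_n}$ are therefore an infinite strictly increasing chain of
  coarsenings of $\tau_{J_\omega}$.  By
  Fact~\ref{johnson:fact}(\ref{f-drop}), $\tau_{J_\omega}$ has infinite
  weight.  Thus Theorem~\ref{typedef:thm} does not extend to NIP theories.
\end{example}

By Corollary~\ref{equiv:cor}, to find a definable V-topology on a strong
field it is enough to find a ring of infinitesimals.  We do not know how
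to do this from a purely field-theoretic hypothesis.

\begin{question}
  Let $K$ be a strong field with infinitely many extensions of some fixed
  finite degree.  Does $K$ have a definable V-topology?
\end{question}

\end{document}
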